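\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HHH}{\hat{\mathcal{H}}}
\newcommand{\rd}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\tr}{\mathrm{Trace}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\de}{\mathrm{d}}

\begin{document}
\title{A Short Proof of the Local Index Formula\\ on the Equatorial Podle\'s Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of D'Andrea and D\c{a}browski on the
isospectral spectral triple over the equatorial Podle\'s sphere: the triple is
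regular, its dimension spectrum is $\{1,2\}$, its pairing with the $q$-Bott
projector is $-1$, and its Connes--Moscovici cocycle is equal to its Chern
character. In the variables $l+m$ and $l-m$ the generators act as finite sums of
shifts with factorized weights. The poles of the zeta functions are then read off
from the convolution of two convergent sequences, and the index is a telescoping
sum. No approximate representation and no limit $q\to0$ are needed.
\end{abstract}

%%% ======================================================================
\section{Introduction.}
The local index formula of Connes and Moscovici~\cite{CM} has been made explicit
on several quantum spaces, among them $SU_q(2)$~\cite{Con1,vS} and the
odd-dimensional quantum spheres~\cite{PS}. For the isospectral triple constructed
in~\cite{DLPS} over the equatorial Podle\'s sphere $S^2_q$, this was done by
D'Andrea and D\c{a}browski~\cite{DD}. The purpose of this paper is to simplify
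the proof of their result, which is stated below as Theorem~\ref{thm:main}.

The work lies in the dimension spectrum and in the index. For the first,
\cite{DD} replaces the spin representation by an approximate one, divides by a
further ideal, and appeals to a separate study of the case $q=0$. The later proof
in~\cite[sec.~8]{DDLW}, which covers all Podle\'s spheres, embeds the algebra in
$\A(SU_q(2))$, compares the spin representation with the compression of an
auxiliary representation on a larger space, and goes through a spanning set of
monomials (see also~\cite[prop.~3.13]{DA}). In both papers the index is a series
depending on $q$, which is evaluated at $q=0$ using its continuity and
integrality.

We work with the spin representation itself, at fixed $q$, and use two
observations. Put $j=l+m$ and $k=l-m$.
\begin{enumerate}
\item Each generator is a finite sum of shifts with weights $u_jv_kh_{j+k}$, where
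the three sequences converge geometrically. Products keep this form. The trace
over an eigenspace of $|D|$ is therefore given by a convolution, which is affine
in the eigenvalue up to an exponentially small error.
\item The diagonal coefficient of the generator $b$ has the form
$g_{j,k}-g_{j+1,k+1}$. Its sum over the quadrant is a geometric series carried by
the boundary.
\end{enumerate}

Splitting the generators into weighted shifts is common to the earlier proofs.
Section~\ref{sec:pairs} is a general form of the argument by which~\cite{DD}
obtains regularity and identifies the cocycle. The first observation is related
to the factorization of heat traces used by Chakraborty and Sundar~\cite{CS} for
quantum double suspensions. The closest precedent for the second is due to
Sitarz~\cite[sec.~2.4]{Sit}, who meets the same series on the standard Podle\'s
sphere and evaluates it by summing over $m$ and then summing by parts in $l$.
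Here the cancellation takes place term by term at fixed $m$. Another approach to
indices on the standard sphere, by equivariance, is given in~\cite{Wag}.

The proof of Theorem~\ref{thm:main} consists of Sections~\ref{sec:pairs}
and~\ref{sec:pi}. Besides the definition of the triple, it uses only the general
facts recalled in Appendix~\ref{app:A}. There are two complements on which it does
not depend. Section~\ref{sec:mu} recovers the results of~\cite{DD} on the Fock
triple. Appendix~\ref{app:B} extends the theorem from polynomial to smooth
elements, an extension mentioned in~\cite{DD} without proof.

We write $\NN=\{0,1,2,\ldots\}$ and $\Z_+=\NN\setminus\{0\}$. A sequence is of
\emph{rapid decay} if it is $O(n^{-r})$ for every $r$.

%%% ======================================================================
\section{Preliminaries about the sphere and its spinors.}\label{sec:pre}

Fix $0<q<1$. The unital $*$-algebra $\A(S^2_q)$ of~\cite{Pod} has generators $a$
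and $b=b^*$, subject to
\begin{equation*}
ba=q^2ab\;,\qquad a^*a+b^2=1\;,\qquad q^4aa^*+b^2=q^4\;.
\end{equation*}
Restriction to the equator is the $*$-morphism $\rho:\A(S^2_q)\to C(S^1)$ with
$\rho(a)=e^{i\theta}$ and $\rho(b)=0$. The $q$-Bott projector is
\begin{equation*}
p'=\frac12\begin{pmatrix}1+b&a^*\\ a&1-q^{-2}b\end{pmatrix}.
\end{equation*}

Let $\HHH$ have orthonormal basis $\ket{l,m}$, with $l\in\NN+\frac12$ and
$m=-l,\ldots,l$, and set $[x]=(q^x-q^{-x})/(q-q^{-1})$. The two chiral
$*$-representations of~\cite{DLPS} on $\HHH$ are
\begin{subequations}\label{eq:rep}
\begin{align}
\pi_\pm(a)\ket{l,m}={}&q^{m-l-\frac12}\frac{\sqrt{[l+m+1][l+m+2]}}{[2l+2]}\ket{l+1,m+1}\notag\\
&-q^{m+l+\frac12}\frac{\sqrt{[l-m-1][l-m]}}{[2l]}\ket{l-1,m+1}\notag\\
&\pm(1+q^2)q^{m-\frac12}\frac{\sqrt{[l+m+1][l-m]}}{[2l][2l+2]}\ket{l,m+1}\;,\\
\pi_\pm(b)\ket{l,m}={}&-q^{m+1}\frac{\sqrt{[l+m+1][l-m+1]}}{[2l+2]}\ket{l+1,m}\notag\\
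&-q^{m+1}\frac{\sqrt{[l+m][l-m]}}{[2l]}\ket{l-1,m}\notag\\
&\pm\frac{[l+m][l-m+1]-q^2[l+m+1][l-m]}{[2l][2l+2]}\ket{l,m}\;,\label{eq:repb}
\end{align}
\end{subequations}
where terms with labels out of range are omitted. With
$N\ket{l,m}=(l+\frac12)\ket{l,m}$, the triple is given by
\begin{equation}\label{eq:double}
\HH=\HHH\otimes\C^2\;,\qquad \pi=\pi_+\oplus\pi_-\;,\qquad D=N\otimes F\;.
\end{equation}
Here $F=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ is the sign of
$D$, and the grading is
$\gamma=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. We write
$\zeta_T(s)=\tr(T|D|^{-s})$, and $\zeta(s)$ for the Riemann zeta function. The
Chern character $\mathrm{ch}^F$ and the Connes--Moscovici cocycle
$(\varphi_0,\varphi_2)$ are recalled in Appendix~\ref{app:A}.

\begin{thm}[D'Andrea--D\c{a}browski {\cite[sec.~5]{DD}}]\label{thm:main}
For every $0<q<1$:
\begin{enumerate}
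\item[(i)] $(\A(S^2_q),\HH,D)$ is a regular even spectral triple of metric
dimension $2$. Each commutator $[F,\pi(x)]$ is a rapid decay matrix, and in
particular is trace class.
\item[(ii)] The dimension spectrum is $\{1,2\}$, all poles are simple, and
\begin{equation*}
\Res_{s=2}\,\zeta_{\pi(x)}(s)=\frac2\pi\int_{S^1}\rho(x)\,\de\theta
\qquad\text{for all }x\in\A(S^2_q)\;.
\end{equation*}
\item[(iii)] $\mathrm{ch}^F([p'])=-1$.
\item[(iv)] $\varphi_0=\mathrm{ch}^F_0$ and $\varphi_2=0$. Thus the local index
formula holds as an equality of cochains.
\end{enumerate}
\end{thm}

%%% ======================================================================
\section{Spectral triples from pairs of representations.}\label{sec:pairs}

In this section $\HHH$ is any Hilbert space with an operator
$N=\sum_{n\in\Z_+}nP_n$, whose spectral projectors $P_n$ have rank at most $2n$
and add up to $1$. Let $\delta=[N,\,.\,]$, and let $\rd$ be the algebra of rapid
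decay matrices (Appendix~\ref{app:A}).

\begin{df}
An algebra $\W$ of bounded operators on $\HHH$ is \emph{tame} if $\delta$ maps
$\W$ into itself and, for each $T\in\W$, there are constants $\alpha(T)$ and
$\beta(T)$ with
\begin{equation}\label{eq:tame}
t_n(T):=\tr(TP_n)=\alpha(T)\,n+\beta(T)+\text{a sequence of rapid decay}\;.
\end{equation}
\end{df}

\begin{prop}\label{prop:pairs}
Let $\pi_\pm$ be unital $*$-representations of a $*$-algebra $A$ with values in a
tame algebra $\W$. Suppose that $\pi_+(x)-\pi_-(x)\in\rd$ for $x$ in a set of
generators. Then (\ref{eq:double}) is a regular even spectral triple over $A$, and
each $[F,\pi(x)]$ is a rapid decay matrix. The zeta functions of the triple are
holomorphic on $\C$ apart from at most simple poles at $1$ and $2$, and
\begin{gather}
\Res_{s=2}\,\zeta_{\pi(x)}(s)=2\alpha(\pi_+(x))\;,\qquad
\Res_{s=1}\,\zeta_{\pi(x)}(s)=2\beta(\pi_+(x))\;,\label{eq:res}\\
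\varphi_0(x)=\mathrm{ch}^F_0(x)=\tr\bigl(\pi_+(x)-\pi_-(x)\bigr)\;,\qquad
\varphi_2=0\;.\label{eq:lif}
\end{gather}
\end{prop}
\begin{proof}
Write $\equiv$ for equality modulo rapid decay matrices. Since $\rd$ is an ideal
of $\W+\rd$ and is closed under adjoints, $\pi_+(x)\equiv\pi_-(x)$ for all
$x\in A$. Hence
\begin{equation*}
\pi(x)\equiv\pi_+(x)\otimes1\;,\qquad [F,\pi(x)]\equiv0\;,\qquad
[D,\pi(x)]\equiv\delta(\pi_+(x))\otimes F\;.
\end{equation*}
The operators $T\equiv T_0\otimes1+T_1\otimes F$, with $T_0,T_1\in\W$, form an
algebra which is stable under $[|D|,\,.\,]$ and contains $\pi(A)$ and
$[D,\pi(A)]$. This proves regularity. For such $T$, the tracelessness of the
matrix $F$ and (\ref{eq:tame}) give
\begin{equation}\label{eq:zeta}
\zeta_T(s)=2\alpha(T_0)\,\zeta(s-1)+2\beta(T_0)\,\zeta(s)+\text{an entire function}\;,
\end{equation}
which locates the poles and proves (\ref{eq:res}). The matrices $\gamma$ and
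$\gamma F$ are traceless too, so $\zeta_{\gamma T}$ is entire. Therefore
$\varphi_2=0$ and
\begin{equation*}
\varphi_0(x)=\zeta_{\gamma\pi(x)}(0)=\tr\bigl(\pi_+(x)-\pi_-(x)\bigr)
=\tfrac12\tr\bigl(\gamma F[F,\pi(x)]\bigr)\;.\qedhere
\end{equation*}
\end{proof}

When $A$ contains $\A(S^2_q)$, adding the diagonal entries of $p'$ gives
\begin{equation}\label{eq:pair}
\mathrm{ch}^F([p'])=\tfrac12(1-q^{-2})\,\tr\bigl(\pi_+(b)-\pi_-(b)\bigr)\;.
\end{equation}

%%% ======================================================================
\section{The Fock spectral triple.}\label{sec:mu}

As a first application, take $\HHH=\ell^2(\Z_+)$, with $N\ket n=n\ket n$ and
$w\ket n=\ket{n+1}$. The smooth Toeplitz algebra $A^\infty$ consists of the
operators
\begin{equation*}
f=\sum\nolimits_{r\geq0}f_rw^r+\sum\nolimits_{r>0}f_{-r}(w^*)^r+S\;,
\end{equation*}
with $(f_r)$ of rapid decay and $S\in\rd$. The symbol of $f$ is
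$\sigma(f)=\sum_rf_re^{ir\theta}$. Following~\cite{DD}, let $C^\infty(S^2_q)$ be
the algebra of pairs of elements of $A^\infty$ with the same symbol, and let
$\mu_\pm$ be the two coordinate projections. It contains $\A(S^2_q)$, through
$\mu_\pm(a)=w\sqrt{1-q^{4N}}$ and $\mu_\pm(b)=\pm q^{2N}$. It also contains the
projectors $p_+=(P_1,0)$ and $p_-=(0,P_1)$.

\begin{prop}
The spectral triple over $C^\infty(S^2_q)$ defined by $\mu_\pm$ is regular. Its
dimension spectrum is $\{1\}$, with residue
$\Res_{s=1}\zeta_T(s)=\frac1{2\pi}\int_{S^1}(\sigma\otimes\tr_{\C^2})(T)\,\de\theta$.
Its Connes--Moscovici cocycle is $\mathrm{ch}^F_0$, and $\mathrm{ch}^F([p_+])=1$,
$\mathrm{ch}^F([p'])=-1$.
\end{prop}
\begin{proof}
Since $\delta(w)=w$ and $t_n(f)=f_0+t_n(S)$, the algebra $A^\infty$ is tame, with
$\alpha=0$ and $\beta(f)=f_0=\frac1{2\pi}\int\sigma(f)\,\de\theta$. By definition,
$\mu_+-\mu_-$ takes values in $\ker\sigma=\rd$. Now apply
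Proposition~\ref{prop:pairs}, (\ref{eq:zeta}) and (\ref{eq:pair}), with
$\tr\,P_1=1$ and $\tr\,q^{2N}=q^2/(1-q^2)$.
\end{proof}

%%% ======================================================================
\section{The isospectral triple.}\label{sec:pi}

We return to the notation of Section~\ref{sec:pre}, and relabel the basis as
\begin{equation*}
\xi_{j,k}=\ket{l,m}\;,\qquad j=l+m\;,\quad k=l-m\;,\quad L=j+k=2l\;.
\end{equation*}
The labels are the points $(j,k)\in\NN^2$ with $L$ odd, and we set $\xi_{j,k}=0$
if $j$ or $k$ is negative. The range of $P_n$ is spanned by the $2n$ vectors with
$L=2n-1$. In particular, the metric dimension is $2$.

\subsection{Product shifts}

Let $\E$ be the $*$-algebra of sequences $(u_j)_{j\in\NN}$ such that
$u_j=u_\infty+O(q^j)$ for some $u_\infty\in\C$. We read $u_j$ as $0$ for $j<0$.
For every $d\in\Z$, the translate $(u_{j+d})_{j\in\NN}$ is again in $\E$ and has
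the same limit.

\begin{df}
A \emph{product shift} of step $(d,e)\in\Z^2$, with $d+e$ even, is an operator
\begin{equation*}
T\xi_{j,k}=u_j\,v_k\,h_{j+k}\;\xi_{j+d,k+e}\;,\qquad u,v,h\in\E\;.
\end{equation*}
\end{df}

\begin{prop}\label{prop:shift}
The product shifts span a tame $*$-algebra $\W$, and those with $h_\infty=0$
belong to $\rd$. A product shift of nonzero step has $\alpha=\beta=0$. One of step
$(0,0)$ has
\begin{equation}\label{eq:ab}
\alpha=2u_\infty v_\infty h_\infty\;,\qquad
\beta=h_\infty\Bigl(v_\infty\sum\nolimits_{j\geq0}\tilde u_j
+u_\infty\sum\nolimits_{k\geq0}\tilde v_k\Bigr)\;,
\end{equation}
where $\tilde u=u-u_\infty$ and $\tilde v=v-v_\infty$.
\end{prop}
\begin{proof}
The product $T'T$ of two product shifts is a product shift: the steps add, and the
sequences are
\begin{equation}\label{eq:prod}
u_ju'_{j+d}\;,\qquad v_kv'_{k+e}\;,\qquad h_Lh'_{L+d+e}\;.
\end{equation}
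The adjoint $T^*$ has step $(-d,-e)$ and sequences $\bar u_{j-d}$, $\bar v_{k-e}$,
$\bar h_{L-d-e}$. Since $T$ shifts $n$ by $(d+e)/2$, we have
$\delta(T)=\frac12(d+e)T$. If $h_\infty=0$, then also $\|TP_n\|=O(q^{2n})$, so
$T\in\rd$.

If the step is nonzero, $T$ has zero diagonal. Otherwise $t_n(T)$ is the product
of $h_{2n-1}=h_\infty+O(q^{2n})$ and
\begin{equation*}
\sum_{j+k=2n-1}u_jv_k=2n\,u_\infty v_\infty+v_\infty\sum_{j=0}^{2n-1}\tilde u_j
+u_\infty\sum_{k=0}^{2n-1}\tilde v_k+\sum_{j+k=2n-1}\tilde u_j\tilde v_k\;.
\end{equation*}
The two middle sums are within $O(q^{2n})$ of their limits, and each term of the
last sum is $O(q^{2n})$. Thus $t_n(T)=\alpha n+\beta+O(nq^{2n})$.
\end{proof}

\subsection{Regularity and the local index formula}

Put $g_{j,k}=q^{j+1}[j]/[j+k]$. The diagonal coefficient of $\pi_+(b)$ in
(\ref{eq:repb}) is
\begin{equation}\label{eq:tele}
\frac{[j][k+1]-q^2[j+1][k]}{[L][L+2]}=g_{j,k}-g_{j+1,k+1}\;.
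\end{equation}
To check this, clear denominators and substitute
\begin{equation*}
[L]=q^{-j}[k]+q^k[j]\;,\qquad [L+2]=q^{-j-1}[k+1]+q^{k+1}[j+1]
\end{equation*}
on the right. The two terms $q^{L+2}[j][j+1]$ cancel.

Let $c_r=\sqrt{1-q^{2r}}$. This sequence is in $\E$, since
$0\leq1-c_r\leq q^{2r}$. Inserting $[r]=q^{1-r}c_r^2/(1-q^2)$ in (\ref{eq:rep})
and (\ref{eq:tele}) gives the exact equalities
\begin{equation}\label{eq:exact}
\pi_\pm(a)=A_++A_-\pm A_0\;,\qquad \pi_\pm(b)=B+B^*\pm(G-G')\;,
\end{equation}
with the following product shifts (the value $h_0$ plays no role, and is taken to
be $0$):
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c}
 &\text{step}&u_j&v_k&h_L\\ \hline
A_+&(2,0)&c_{j+1}c_{j+2}&1&c_{L+2}^{-2}\\
A_-&(0,-2)&-q^{2j+1}&c_{k-1}c_k&c_L^{-2}\\
B&(1,1)&-q^{j+2}c_{j+1}&c_{k+1}&c_{L+2}^{-2}\\ \hline
A_0&(1,-1)&q^jc_{j+1}&c_k&(1-q^4)\,q^Lc_L^{-2}c_{L+2}^{-2}\\
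G&(0,0)&c_j^2&1&q^{L+1}c_L^{-2}\\
G'&(0,0)&c_{j+1}^2&1&q^{L+3}c_{L+2}^{-2}
\end{array}
\end{equation}
Hence $\pi_\pm$ take values in $\W$. The last three rows have $h_\infty=0$, so
$\pi_+$ and $\pi_-$ agree modulo $\rd$ on the generators.
Proposition~\ref{prop:pairs} now proves parts (i) and (iv) of
Theorem~\ref{thm:main}.

\subsection{The dimension spectrum}

By the same proposition, part (ii) only requires two residues. Let $x$ be a word
in $a,a^*,b$, and expand $\pi_+(x)$ by (\ref{eq:exact}). The number
$u_\infty v_\infty h_\infty$ is multiplicative, by (\ref{eq:prod}). It is $1$ for
$A_+$ and $A_+^*$, and $0$ for all the other factors. So $\alpha(\pi_+(x))=2$ if
$x$ contains no $b$ and contains $a$ as often as $a^*$, and $\alpha(\pi_+(x))=0$
otherwise. In both cases, and hence by linearity for every $x$,
\begin{equation*}
\Res_{s=2}\,\zeta_{\pi(x)}(s)=2\alpha(\pi_+(x))=\frac2\pi\int_{S^1}\rho(x)\,\de\theta\;.
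\end{equation*}
This is nonzero for $x=1$.

Up to elements of $\rd$ and shifts of nonzero step, $\pi_+(b^2)$ is $B^*B+BB^*$.
Both terms have $u_\infty=0$ and $v_\infty=h_\infty=1$, so (\ref{eq:res}) and
(\ref{eq:ab}) give
\begin{equation*}
\Res_{s=1}\,\zeta_{\pi(b^2)}(s)=4\sum\nolimits_{j\geq0}q^{2j+4}c_{j+1}^2
=\frac{4q^4}{1-q^4}\neq0\;.
\end{equation*}
Both poles occur, and (ii) is proved.\footnote{Two auxiliary statements in the
arXiv text of~\cite{DD} need correction, with no effect on the theorem. The last
residue appears there as $2q^4/(1-q^2)$. Also, the pole at $1$ is said there to be
absent for $q=0$. In that case $1-\pi_+(aa^*)$ projects onto the span of the
$\xi_{j,k}$ with $j\leq1$, and its zeta function on $\HHH$ is $2\zeta(s)$.}

\subsection{Non-triviality of the Chern character}

Since $g_{j,k}=O(q^{j+k})$, we can sum (\ref{eq:tele}) over all labels. Everything
cancels except the terms $g_{j,k}$ on the two edges of the quadrant, where
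$g_{0,k}=0$ and $g_{j,0}=q^{j+1}$. Thus
\begin{equation*}
\tr\bigl(\pi_+(b)-\pi_-(b)\bigr)=2\sum\nolimits_{j=1,3,5,\ldots}q^{j+1}
=\frac{2q^2}{1-q^2}\;,
\end{equation*}
and (\ref{eq:pair}) gives $\mathrm{ch}^F([p'])=-1$. This proves (iii) and
completes the proof of Theorem~\ref{thm:main}.\qed

\medskip
The surviving terms $q^2,q^4,\ldots$ are the eigenvalues of $\mu_+(b)$, so the
index computations for the two triples end in the same series.

%%% ======================================================================
\appendix
\section{Conventions on spectral triples}\label{app:A}

The definitions and results in this appendix are standard~\cite{Con0,CM}.

Let $(A,\HH,D)$ be an even spectral triple with $D$ invertible, and omit the
symbol $\pi$. The triple is \emph{regular} if $A$ and $[D,A]$ lie in the domain of
every power of the derivation $[|D|,\,.\,]$. Its \emph{zeta functions} are the
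functions $\zeta_T$, with $T$ in the smallest algebra that contains $A$ and
$[D,A]$ and is stable under this derivation. When they all extend meromorphically
to $\C$, the set of their poles is the \emph{dimension spectrum}. The
\emph{metric dimension} is $d$ if the $i$-th eigenvalue of $|D|$, counted with
multiplicity, grows like $i^{1/d}$.

For $N$ as in Section~\ref{sec:pairs}, an operator $S$ is a \emph{rapid decay
matrix} if $\|P_nSP_{n'}\|=O((n+n')^{-r})$ for all $r$. Equivalently, all the
operators $N^rSN^r$ are bounded. Such an $S$ is trace class, $\tr(SN^{-s})$ is
entire, and $NS$ and $SN$ are again rapid decay matrices. The identity
$N^rT=\sum_i\binom ri\delta^i(T)N^{r-i}$ shows that these operators form a
$*$-ideal $\rd$ in $\bigcap_r\mathrm{dom}\,\delta^r$.

If every $[F,x]$ is trace class, the Chern character is represented by
\begin{equation*}
\mathrm{ch}^F_0(x)=\tfrac12\tr\bigl(\gamma F[F,x]\bigr)\;.
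\end{equation*}
For a matrix projector $p$ over $A$, the number
$\mathrm{ch}^F([p])=\sum_i\mathrm{ch}^F_0(p_{ii})$ is the index of $pFp$, viewed
as a map from the even to the odd part of the range of $p$.

For a regular triple of metric dimension at most $2$ whose zeta functions have
only simple poles, the Connes--Moscovici cocycle~\cite[thm.~II.3]{CM} is
\begin{align*}
\varphi_0(x)&=\Res_{s=0}\,s^{-1}\tr\bigl(\gamma x|D|^{-2s}\bigr)\;,\\
\varphi_2(x,y,z)&=\tfrac12\Res_{s=0}\tr\bigl(\gamma x[D,y][D,z]|D|^{-2-2s}\bigr)\;.
\end{align*}
The other terms of the general formula vanish, because they involve operators of
order at most $-3$, whose traces are holomorphic near $s=0$. The local index
theorem asserts that $(\varphi_0,\varphi_2)$ is cohomologous to the Chern
character. We do not use that theorem, since (\ref{eq:lif}) gives equality
directly.

%%% ======================================================================
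\section{Extension to smooth elements}\label{app:B}

The representation $\mu_+\oplus\mu_-$ of Section~\ref{sec:mu} is faithful on the
universal $C^*$-algebra of $\A(S^2_q)$~\cite{Pod,Sheu}. So $\pi_\pm$ and $\rho$
extend by continuity to the closure of $\A(S^2_q)$ in that representation.

\begin{prop}
Theorem~\ref{thm:main} holds with $C^\infty(S^2_q)$ in place of $\A(S^2_q)$.
\end{prop}
\begin{proof}
We use polynomial approximation, in the manner of Bernstein's inverse theorems.
A noncommutative polynomial has \emph{size at most} $R\geq1$ if its degree is at
most $R$ and the moduli of its coefficients add up to at most $2^R$. An operator
$T$ is \emph{approximable} over a finite set of operators if there are polynomials
$T_r$ in these operators, of size $O(r^\kappa)$ for some $\kappa\geq1$, such that
$\|T-T_r\|$ is of rapid decay in $r$. Let $\G$ consist of the operators
(\ref{eq:table}) and their adjoints. The operators approximable over $\G$ form an
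algebra $\W^\infty$. We check the hypotheses of Proposition~\ref{prop:pairs} for
this algebra.

\smallskip\noindent
\emph{Step 1: $\pi_\pm$ map $C^\infty(S^2_q)$ into $\W^\infty$.}
We have
\begin{equation*}
W:=(w,w)=a(1-b^2)^{-1/2}\;,\qquad
p_\pm=\lim_{r\to\infty}\tfrac12(1\pm q^{-2}b)(q^{-2}b)^{2r}\;.
\end{equation*}
Keep the first $r$ terms of the binomial series for $W$, and the $r$-th term of
the sequence for $p_\pm$. These approximants have norm at most $1$, size $O(r)$
and error $O(q^{4r})$. Any $x\in C^\infty(S^2_q)$ is a series in $W^i$, $(W^*)^i$
and $W^ip_\pm(W^*)^{i'}$ with coefficients of rapid decay. Truncate it at
$i,i'\leq r$ and insert the approximants. The result $x_r$ has size $O(r^2)$, and
$\|x-x_r\|$ is of rapid decay. Thus $x$ is approximable over $\{a,a^*,b\}$, and
$\pi_\pm(x)\in\W^\infty$ by (\ref{eq:exact}).

\smallskip\noindent
\emph{Step 2: $\delta$ preserves $\W^\infty$.}
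A polynomial $X$ in $\G$ of degree at most $R$ is the sum of its components
$\sum_nP_{n+d}XP_n$ with $|d|\leq R$. Each has norm at most $\|X\|$, so
$\|\delta(X)\|\leq R(R+1)\|X\|$. Apply this to $X=T_{r+1}-T_r$, for
$T\in\W^\infty$. It follows that $\delta(T_r)$ converges with an error of rapid
decay, and the limit is $\delta(T)$ because $\delta$ is closed. Moreover
$\delta(T_r)$ has size $O(r^\kappa)$, since $\delta$ multiplies each word by an
integer of modulus at most its length.

\smallskip\noindent
\emph{Step 3: the traces $t_n$ and the difference $\pi_+-\pi_-$.}
Choose $C_0\geq1$ such that each of the finitely many sequences $u$ occurring in
$\G$ satisfies $|u_j|\leq C_0$ and $|u_j-u_\infty|\leq C_0q^j$ for all $j\in\Z$.
By (\ref{eq:prod}), each of the three sequences of a word of length at most $R$ is
a product of at most $R$ of these, translated by at most $2R$. It is therefore
bounded by $C_0^R$, and its $j$-th term is within $RC_0^Rq^{j-2R}$ of its limit.
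Let $\Delta$ be the difference operator in $n$. The proof of
Proposition~\ref{prop:shift} now gives a constant $C$ such that
\begin{equation*}
|\Delta^2t_n(X)|\leq C^Rnq^{2n}\;,\qquad
\bigl\|(\pi_+(y)-\pi_-(y))P_n\bigr\|\leq C^Rq^{2n}
\end{equation*}
for all polynomials $X$ in $\G$ and $y$ in $a,a^*,b$ of size at most $R$. For the
second bound, note that every word surviving in the difference has $h_\infty=0$.

Given $T\in\W^\infty$, take $X=T_r$ with $r=\lceil n^{1/(2\kappa)}\rceil$. Then
$R=O(\sqrt n)$, while $|\Delta^2t_n(T-X)|\leq8(n+1)\|T-X\|$. Hence
$\Delta^2t_n(T)$ is of rapid decay, and summing twice gives (\ref{eq:tame}). So
$\W^\infty$ is tame. In the same way, taking $y=x_r$ shows that $\|SP_n\|$ is of
rapid decay for $S=\pi_+(x)-\pi_-(x)$. Replacing $x$ by $x^*$ gives the same for
$\|P_nS\|$, and so $S\in\rd$.

\smallskip
Proposition~\ref{prop:pairs} therefore applies. The formula for the residue at $2$
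extends from $\A(S^2_q)$ by continuity, because
$|\alpha(T)|=\lim_n|t_n(T)|/n\leq2\|T\|$. The occurrence of both poles and the
value of the index were established on polynomial elements.
\end{proof}

%%% ======================================================================
\begin{thebibliography}{99}

\bibitem{CS} P.S.~Chakraborty and S.~Sundar, \emph{The weak heat kernel asymptotic
expansion and the quantum double suspension}, arXiv:1006.1739.

\bibitem{Con0} A.~Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.

\bibitem{Con1} A.~Connes, \emph{Cyclic cohomology, quantum group symmetries and
the local index formula for $SU_q(2)$}, J. Inst. Math. Jussieu \textbf{3} (2004),
17--68.

\bibitem{CM} A.~Connes and H.~Moscovici, \emph{The local index formula in
noncommutative geometry}, Geom. Funct. Anal. \textbf{5} (1995), 174--243.

\bibitem{DDLW} L.~D\c{a}browski, F.~D'Andrea, G.~Landi and E.~Wagner, \emph{Dirac
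operators on all Podle\'s quantum spheres}, J. Noncommut. Geom. \textbf{1} (2007),
213--239; arXiv:math/0606480.

\bibitem{DLPS} L.~D\c{a}browski, G.~Landi, M.~Paschke and A.~Sitarz, \emph{The
spectral geometry of the equatorial Podle\'s sphere}, C. R. Math. Acad. Sci. Paris
\textbf{340} (2005), 819--822; arXiv:math/0408034.

\bibitem{DA} F.~D'Andrea, \emph{Noncommutative geometry and quantum group
symmetries}, Ph.D. thesis, SISSA, 2007; arXiv:0811.3187.

\bibitem{DD} F.~D'Andrea and L.~D\c{a}browski, \emph{Local index formula on the
equatorial Podle\'s sphere}, Lett. Math. Phys. \textbf{75} (2006), 235--254;
arXiv:math/0507337.

\bibitem{PS} A.~Pal and S.~Sundar, \emph{Regularity and dimension spectrum of the
equivariant spectral triple for the odd-dimensional quantum spheres},
J. Noncommut. Geom. \textbf{4} (2010), 389--439.

\bibitem{Pod} P.~Podle\'s, \emph{Quantum spheres}, Lett. Math. Phys. \textbf{14}
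(1987), 193--202.

\bibitem{Sheu} A.J.-L.~Sheu, \emph{Quantization of the Poisson $SU(2)$ and its
Poisson homogeneous space -- the $2$-sphere}, Comm. Math. Phys. \textbf{135}
(1991), 217--232.

\bibitem{Sit} A.~Sitarz, \emph{Twisted Dirac operators over quantum spheres},
J. Math. Phys. \textbf{49} (2008), 033509; arXiv:0704.2701.

\bibitem{vS} W.~van Suijlekom, L.~D\c{a}browski, G.~Landi, A.~Sitarz and
J.C.~V\'arilly, \emph{The local index formula for $SU_q(2)$}, K-Theory \textbf{35}
(2005), 375--394.

\bibitem{Wag} E.~Wagner, \emph{On the noncommutative spin geometry of the standard
Podle\'s sphere and index computations}, arXiv:0707.3403.

\end{thebibliography}

\end{document}
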